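# Failure of square at $\omega_3$ in $\mathbb P_{\max}$ extensions, without forcing axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caicedo, Larson, Sargsyan, Schindler, Steel and Zeman forced $2^{\aleph_0}=2^{\aleph_1}=\aleph_2+\neg\square(\omega_2)+\neg\square(\omega_3)$ over a model of determinacy. Their proof and its later generalizations rest on Woodin's theorem that $\mathbb P_{\max}$ forces $\mathsf{MM}^{++}(\mathfrak c)$. We prove their theorem in full without any forcing axiom, using one Banach–Mazur game and one recursion of length $\omega_1$.

## 1. Introduction

A sequence $\langle\mathcal C_\delta:\delta<\kappa\text{ limit}\rangle$, where $\mathcal C_\delta$ is a nonempty countable set of clubs in $\delta$, is *coherent* if $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\delta$ and $\alpha<\delta$ is a limit point of $C$. A *thread* is a club $E\subseteq\kappa$ with $E\cap\alpha\in\mathcal C_\alpha$ at each limit point $\alpha<\kappa$ of $E$. The principle $\square(\kappa,\omega)$ says that some coherent sequence has no thread.

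For $T\subseteq\omega_1$ let $\widehat T=\{\sigma\in[\kappa]^\omega:\sigma\cap\omega_1\in T\}$. Woodin's principle $\mathsf{SRP}^*(\kappa)$ says that there is a proper normal fine ideal $\mathcal I$ on $[\kappa]^\omega$ with two properties:

- $\widehat T\notin\mathcal I$ for all stationary $T\subseteq\omega_1$.
- If $S\cap\widehat T\notin\mathcal I$ for all stationary $T$, then $S$ contains a club of $[Y]^\omega$ for some $Y$ with $\omega_1\subseteq Y\subseteq\kappa$, $|Y|=\aleph_1$ and $\operatorname{cf}(\sup Y)=\omega_1$.

The main theorem of [C] is its Theorem 6.5, stated here together with the accompanying conclusions at $\omega_2$.

**Theorem A.** *Let $M\subseteq V$ be models of $\mathsf{ZF}+\mathsf{AD}^++\mathsf{Uniformization}$ with the same reals. Put $\Gamma=\mathcal P(\mathbb R)\cap M$ and $\theta=\Theta^M$. Suppose that $M=\mathrm{HOD}^V_\Gamma$, that $\theta$ is regular in $M$, that $\theta<\Theta^V$, and that $\operatorname{cf}^V(\theta)\ge\omega_2$. Let $G\subseteq\mathbb P_{\max}$ be $V$-generic and let $H\subseteq\mathrm{Add}(\omega_3,1)^{M[G]}$ be $V[G]$-generic. Then $M[G][H]$ satisfies*
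$$\mathsf{ZFC}+2^{\aleph_0}=2^{\aleph_1}=\aleph_2+\neg\square(\omega_2,\omega)+\neg\square(\omega_3,\omega)+\mathsf{SRP}^*(\omega_3).$$

Our argument also gives the companion result [C, Theorem 5.1], which has a separate proof there.

**Theorem B.** *Assume $\mathsf{AD}^++\mathsf{Uniformization}+V=L(\mathcal P(\mathbb R))$. Suppose that stationarily many $\theta<\Theta$ lie in the Solovay sequence, have cofinality $\omega_1$, and are regular in $\mathrm{HOD}$. Then $\mathbb P_{\max}*\mathrm{Add}(\omega_3,1)$ forces that no partial $\square_{\omega_2}$-sequence is defined at all points of cofinality at most $\omega_1$.*

### Previous proofs

The proof of Theorem A in [C] combines four substantial results:

1. Woodin's theorem that $\mathbb P_{\max}$ forces $\mathsf{MM}^{++}(\mathfrak c)$ over models of $\mathsf{AD}_{\mathbb R}+{}$"$\Theta$ is regular" [W, Theorem 9.39].
2. Woodin's covering theorem [W, Theorem 3.45].
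3. Larson's theorem on preserving $\mathsf{MM}^{++}(\mathfrak c)$ by directed closed forcing [L1].
4. Todorcevic's theorems that forcing axioms refute square [T] and imply strong reflection.

The proof of Theorem B uses item 1, tree specialization, Vopěnka algebras, and the lifting of an elementary embedding.

Larson–Sargsyan [LS, §2] and Blue–Larson–Sargsyan [BLS1, Theorem 3.3], [BLS2, §2] extend the failure of square to larger cardinals. They take their threading argument from [C]. I know of no earlier proof that avoids item 1.

### What is new

The proof below uses none of the tools just listed. Its prerequisites are standard determinacy theory, the basic analysis of $\mathbb P_{\max}$, and Kurepa's lemma on narrow trees. It also does not need $\Theta^V$ to be regular. That hypothesis is absent from Theorem A, but it appears in results quoted in the original proof, and [LS] assumes it.

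The idea is that "$r$ forces $\dot S$ to be stationary" is witnessed by a winning strategy. Every sufficiently generic countable filter containing the strategy's opening move then has a lower bound that puts the associated countable set into $\dot S$. So we can build a reflecting chain by plain recursion, with no obstacle at limit stages, and choose the $\mathbb P_{\max}$-generic afterwards to fit the chain.

Several ingredients are borrowed, and are proved here in the form needed. The ideal, and its definability over $M[G][H]$, come from [C]. The use of real games to get normality goes back to Solovay [So]. Lemma 1 is a form of Woodin's minimality theorem, and the bookkeeping in Lemma 4 is standard in $\mathbb P_{\max}$ theory. Lemma 5 uses Steel's boundedness argument [St], which also underlies item 2. The step from diagonal reflection to threads adapts Fuchs [F] and Fuchs–Lambie-Hanson [FL, Theorem 2.1].

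## 2. Preliminaries

### Determinacy

$\mathsf{AD}^+$ includes $\mathsf{DC}_{\mathbb R}$. As in [C], we use Woodin's theorem that, under $\mathsf{AD}^+$, Uniformization is equivalent to $\mathsf{AD}_{\mathbb R}$ [W, Chapter 9].

We use Wadge's lemma and the fact that the Wadge hierarchy has length $\Theta$. We also use the Steel–Van Wesep theorem that a set whose Wadge rank has uncountable cofinality is not reducible to its complement. See [So, VW].

### The forcing $\mathbb P_{\max}$

A condition is a triple $p=(N,J,a)$. Here $N$ is a countable transitive model of a large fragment of $\mathsf{ZFC}+\mathsf{MA}_{\aleph_1}$, and $J$ is a normal ideal on $\omega_1$ in $N$ with $(N,J)$ iterable. The set $a\in\mathcal P(\omega_1)^N$ satisfies $\omega_1^N=\omega_1^{L[a,x]}$ for some real $x\in N$.

We have $(N',J',a')<(N,J,a)$ if $N$ is countable in $N'$ and $N'$ contains an iteration $k:(N,J)\to(N^*,J^*)$ with $k(a)=a'$ and $J'\cap N^*=J^*$. This iteration is unique. For $p$ in a generic filter $G$, the union of these iterations of $p$ is an iteration $j_{p,G}$ of length $\omega_1$.

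We use the following basic facts of Woodin, which hold under $\mathsf{AD}^+$. See [W, Chapters 4 and 9], [L2], and [SY, §2.4].

- **(P1)** $\mathbb P_{\max}$ is $\sigma$-closed. For each $A\subseteq\mathbb R$, densely many conditions are *$A$-iterable*: $A\cap N\in N$, and $k(A\cap N)=A\cap N^*$ for every iteration $k:(N,J)\to(N^*,J^*)$.
- **(P2)** In $V[G]$, the cardinals $\omega_1$ and $\omega_2$ are preserved and $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. Every element of $H(\omega_2)$ has the form $j_{p,G}(z)$ with $p\in G$, and so lies in $L(\mathbb R)[G]$. The final ideal of $j_{p,G}$ is the restriction of $\mathrm{NS}_{\omega_1}$ to the final model.

As usual, talk of generic filters over $V$ abbreviates forcing arguments.

Let $p_\xi=(N_\xi,J_\xi,a_\xi)$, for $\xi<\omega_1$, be strictly descending. The iterations witnessing $p_\zeta<p_\eta$, for $\zeta>\eta$, extend one another. Let $j_\eta$ be their union. Call the sequence *correct* if, for all $\eta$, the set $j_\eta(b)$ is stationary whenever $b$ is $J_\eta$-positive.

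**Lemma 1.** *If $G_0\subseteq\mathbb P_{\max}$ is $V$-generic, then every correct sequence in $V[G_0]$ is contained in a $V$-generic filter $G$ with $V[G]=V[G_0]$.*

*Proof.* Iterations of length $\omega_1$ send sets in the ideal to nonstationary sets. Each subset of $\omega_1$ in the final model of $j_\eta$ is $j_\zeta(b)$ for some $\zeta>\eta$ and some $b$ in the iterate of $N_\eta$ inside $N_\zeta$. So, by correctness, the final ideal of each $j_\eta$ is the restriction of $\mathrm{NS}_{\omega_1}$.

Write the sequence as $j_{p,G_0}(z)$ with $p=(N,J,c)\in G_0$. Let $a\in N$ be the union of the third coordinates in $z$. Suppose $(N',J',k(c))\in G_0$ extends $p$ via $k$, allowing $k$ to be the identity. Then $k(z)=\langle p_\xi:\xi<\omega_1^{N'}\rangle$. By the first paragraph, (P2) and elementarity, $(N',J',k(a))$ is a condition below all these $p_\xi$.

By uniqueness of iterations, the map $(N',J',k(c))\mapsto(N',J',k(a))$ is an isomorphism in $V$ from the conditions below $(N,J,c)$ onto those below $(N,J,a)$. Let $G$ be generated by the image of $G_0$. ∎

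### The models

Until the end of §4, let $V,M,\Gamma,\theta$ be as in Theorem A, but assume only that $\operatorname{cf}^V(\theta)>\omega$. The class $\Gamma$ consists of the sets of Wadge rank below $\theta$. So in $V$ it is ordinal definable and is a surjective image of $\mathbb R$.

Let $\mathbb Q=(2^{<\theta})^{M[G]}$. Form $\mathbb P=\mathbb P_{\max}*\dot{\mathbb Q}$ in $M$, using names $\dot q\subseteq\mathbb P_{\max}\times(\gamma\times2)$ with $\gamma<\theta$. Such a name is coded by a member of $\Gamma$, through a prewellordering of length $\gamma$. Write $K=G*H$ and $W=M[K]$. We record three routine facts.

**(M1)** *$\mathbb P$ is $\sigma$-closed in $V$, and $\mathbb Q$ is $\sigma$-closed and wellorderable in $V[G]$.*

Indeed, every $\omega$-sequence from $\Gamma$ is Wadge-bounded in $\Gamma$, and so lies in $M$. It follows that $V[K]$ has no new reals and that countable subsets of $K$ have lower bounds in $K$. Also, stationary subsets of $\omega_1$ in $V[G]$ remain stationary in $V[K]$.

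**(M2)** *$\theta=\omega_3^{M[G]}$, the filter $H$ adds no $\omega_2$-sequences to $M[G]$, and $W\models\mathsf{ZFC}$.*

This is Woodin's argument. In $M[G]$ every map $\mathbb R\to\theta$ is bounded, because $\Theta^M$ is regular in $M$ and $\mathbb P_{\max}$ is coded by reals. Thus $\theta=\omega_3$ is regular there.

For $\delta<\theta$, let $\mathbb Q_\delta$ consist of the conditions with names coded below Wadge rank $\delta$. It has size at most $\aleph_2=\aleph_2^{\aleph_1}$. Given $\aleph_2$ dense open sets, we can therefore close off to find arbitrarily large $\delta$ of cofinality $\omega_2$ with this property: each descending sequence in $\mathbb Q_\delta$ of length less than $\omega_2$ has, in each of the dense sets, a lower bound belonging to $\mathbb Q_\delta$. Using a wellorder of $\mathbb Q_\delta$, we meet all the dense sets in turn and take the union.

Finally, $H$ wellorders $\Gamma$, and in $M$ every nonempty set is a surjective image of $\Gamma\times\lambda$ for some ordinal $\lambda$. This gives Choice.

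From now on forcing is over $V$. A set $S\subseteq[\theta]^\omega$ is called *nonstationary* if there is $F:\theta^{<\omega}\to\theta$ **in $V[K]$** under which no member of $S$ is closed.

**(M3)** *The ideal $\mathcal I=\{S\in W:S\subseteq[\theta]^\omega\text{ is nonstationary}\}$ belongs to $W$.*

The relation "$r$ forces that $\dot S$ is nonstationary", restricted to names in $M$ of bounded rank, is ordinal definable in $V$. It therefore belongs to $M=\mathrm{HOD}_\Gamma$.

## 3. The game

Work in $V$. Replacing conditions by codes, regard $\mathbb P$ as a preorder on $\mathbb R$. Write $p(r)$ for the $\mathbb P_{\max}$-coordinate of $r$. Fix a surjection $\pi:\mathbb R\to\theta$.

Let $\dot S$ name a subset of $[\theta]^\omega$. In the game $\mathcal G(r,\dot S)$, players I and II alternately play pairs of reals $(r_n,x_n)$ with $r\ge r_0\ge r_1\ge\cdots$. The *outcome* is $\sigma=\{\pi(x_n):n<\omega\}$. Player I wins if some lower bound of the $r_n$ forces $\check\sigma\in\dot S$.

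By $\mathsf{AD}_{\mathbb R}$ the game is determined. If one player wins every game in a family indexed by reals, then winning strategies can be chosen simultaneously. To see this, let the opponent begin by naming the index, and apply $\mathsf{AD}_{\mathbb R}$ to the combined game.

Let $\mathfrak A\in V$ be an expansion of the hereditarily countable sets $(\mathrm{HC},\in)$ by finitely many predicates, including the order of $\mathbb P$. For countable $X\prec\mathfrak A$ put $\sigma(X)=\pi[X\cap\mathbb R]$. A filter $g$ on $\mathbb P\cap X$ is *$X$-generic* if it meets every dense subset of $\mathbb P$ definable over $\mathfrak A$ from parameters in $X$.

**Lemma 2.** *Let $\tau$ be a strategy in $\mathcal G(r,\dot S)$ definable over $\mathfrak A$ from parameters in $X$. Let $g$ be $X$-generic with $r\in g$. If $\tau$ is a strategy for I, assume that its opening condition is also in $g$. Then some run following $\tau$ has outcome $\sigma(X)$, and its conditions generate $g$.*

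*Proof.* Suppose a position $s\in X$ follows $\tau$, has all its conditions in $g$, and has the opponent to move. Given $v\in g$ and $x\in X\cap\mathbb R$, choose $w\in g$ below $v$, $r$ and the conditions of $s$.

The conditions with which $\tau$ answers the moves $(u,x)$, for $u\le w$, form a definable set dense below $w$. So one of them lies in $g$. By elementarity we may take the corresponding $u$ in $X$. This extends $s$ to a position of the same kind in which $x$ has been played and the last condition is below $v$. Repeat along enumerations of $g$ and $X\cap\mathbb R$. ∎

**Lemma 3.**

(a) *If $r$ forces that $\dot S$ is stationary, then I wins $\mathcal G(r,\dot S)$.*

(b) *In $V[K]$, a diagonal union of nonstationary subsets of $[\theta]^\omega$ is nonstationary.*

*Proof.* We make two observations.

*(i) If II wins $\mathcal G(r,\dot S_\alpha)$ for all $\alpha<\theta$, then $r$ forces that $\{\sigma:\exists\alpha\in\sigma\ (\sigma\in\dot S_\alpha)\}$ is nonstationary.*

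Choose winning strategies $\tau_x$ for II in $\mathcal G(r,\dot S_{\pi(x)})$, and make this family a predicate of $\mathfrak A$. Let $r\in K$. In $V[K]$, where $\mathrm{HC}$ is wellordered, $K\cap X$ is an $X$-generic filter containing $r$ for club many countable $X\prec\mathfrak A$.

For such an $X$ and any real $x\in X$, Lemma 2 gives a run of $\tau_x$ with outcome $\sigma(X)$. The run lies in $V$, and its conditions have a lower bound in $K$. Since II wins it, $\sigma(X)\notin S_{\pi(x)}$. The sets $\sigma(X)$ include a club, which proves (i).

*(ii) If $r$ forces that $\dot S$ is nonstationary, then II wins $\mathcal G(r,\dot S)$.*

Play against any strategy for I. Below its opening condition, choose a condition forcing that some $\dot F$ witnesses nonstationarity. Using $\mathsf{DC}_{\mathbb R}$ and bookkeeping, let II play below this condition, decide $\dot F$ on every tuple of ordinals played, and play codes for the values. Every lower bound of the run forces that the outcome is closed under $\dot F$, so I loses. Determinacy gives (ii).

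Part (a) follows from determinacy and (i), applied to a constant sequence. Part (b) follows from (ii) and (i). ∎

## 4. Building a reflecting chain

A *chain* is a continuous increasing sequence $\langle\sigma_\xi:\xi<\omega_1\rangle$ in $[\theta]^\omega$ such that $\sigma_{\xi+1}$ contains $\xi$, and contains $\delta$ and $\delta+1$ for both $\delta=\sup\sigma_\xi$ and $\delta=\sup(\sigma_\xi\cap\omega_2)$.

For any chain, $\sigma_\xi\cap\omega_1=\xi$ for club many $\xi$. For $\kappa\in\{\omega_2,\theta\}$, the ordinals $\sup(\sigma_\xi\cap\kappa)$ are strictly increasing and continuous, and they belong to $\bigcup_\xi\sigma_\xi$.

Call a sequence $\langle S_\alpha:\alpha<\theta\rangle$ of stationary subsets of $[\theta]^\omega$ *rich* if, for each stationary $T\subseteq\omega_1$ in $V[G]$, some $S_\alpha$ is contained in $\widehat T$.

**Lemma 4.** *Suppose $r$ forces that $\langle\dot S_\alpha:\alpha<\theta\rangle$ is rich. Then there is a $V$-generic $G\subseteq\mathbb P_{\max}$ such that $V[G]$ contains a chain $\langle\sigma_\xi\rangle$, a sequence of ordinals $\langle\alpha_\xi\rangle$, and a descending sequence $\langle r_\xi:\xi<\omega_1\rangle$ below $r$, satisfying:*

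1. *$p(r_\xi)\in G$ and $r_\xi\Vdash\check\sigma_\xi\in\dot S_{\alpha_\xi}$, for all $\xi$.*
2. *$\{\xi:\alpha_\xi=\alpha\}$ is stationary, for each $\alpha\in\bigcup_\xi\sigma_\xi$.*

*Proof.* A *task* is a pair $t=(u,x)$ with $u\le r$ and $x\in\mathbb R$. By Lemma 3(a), choose winning strategies $\tau_t$ for I in $\mathcal G(u,\dot S_{\pi(x)})$. Let $t^*\le u$ be the opening condition of $\tau_t$.

Say that $t$ *serves* $(p,b)$ if $p(u)\le p$ and $u$ forces that $\sigma\cap\omega_1\in j_{p,\dot G}(b)$ for all $\sigma\in\dot S_{\pi(x)}$. Give $\mathfrak A$ predicates for this relation, for the family $\langle\tau_t\rangle$, and for the map $u\mapsto p(u)$.

**The recursion.** Work in any $\mathbb P_{\max}$ extension $V[G_0]$. Fix pairwise disjoint stationary sets $E_{\eta,n}\subseteq\omega_1\setminus\eta$, for $\eta<\omega_1$ and $n<\omega$. We build continuous increasing sequences of countable $X_\xi\prec\mathfrak A$ and $X_\xi$-generic filters $g_\xi$, starting with $r\in g_0$. Put $\sigma_\xi=\sigma(X_\xi)$. Taking unions at limits preserves genericity.

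A task $t$ is *ready at $\xi$* if $t\in X_\xi$ and $t^*\in g_\xi$. It then stays ready. For each real $x\in X_\xi$ some task $(u,x)$ is ready at $\xi$, because the conditions $(u,x)^*$ are dense below $r$.

At stage $\xi$, list the ready tasks as $\langle t_{\xi,n}:n<\omega\rangle$. Select $t_{\eta,n}$ if $\xi\in E_{\eta,n}$, and select $t_{0,0}$ if $\xi$ lies in none of these sets. If $(u,x)$ is selected, put $\alpha_\xi=\pi(x)$. Since $\tau_{(u,x)}$ is winning, Lemma 2 gives a lower bound $r_\xi$ of $g_\xi$ that forces $\check\sigma_\xi\in\dot S_{\alpha_\xi}$.

Choose $X_{\xi+1}\supseteq X_\xi$ containing $r_\xi$ and codes for the finitely many ordinals required in a chain. Choose an $X_{\xi+1}$-generic $g_{\xi+1}$ containing $r_\xi$.

Every task that becomes ready is selected at stationarily many stages. This gives (2).

**The generic.** By genericity of the $g_{\xi+1}$, the conditions $p_\xi=p(r_\xi)=(N_\xi,J_\xi,a_\xi)$ are strictly descending. By Lemma 1, it remains to show that they form a correct sequence.

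Let $b$ be $J_\eta$-positive. By (P2), $r_\eta$ forces that $j_{p_\eta,\dot G}(b)$ is stationary in $V[\dot G]$. By richness, the conditions $t^*$ for tasks $t$ serving $(p_\eta,b)$ are dense below $r_\eta$. As $p_\eta,b\in X_{\eta+1}$, one such task is ready at $\eta+1$.

This task is selected at stationarily many $\xi>\eta$ with $\sigma_\xi\cap\omega_1=\xi$. For each of them,
$$r_\xi\Vdash\xi\in j_{p_\eta,\dot G}(b).$$
Since $\omega_1^{N_{\xi+1}}>\xi$, the condition $p_{\xi+1}$ decides this statement in agreement with $j_\eta$. So $\xi\in j_\eta(b)$, and $j_\eta(b)$ is stationary. ∎

## 5. Proof of Theorem A

Now assume $\operatorname{cf}^V(\theta)\ge\omega_2$. This will give the conditions of Lemma 4 a common generic extension.

**Lemma 5.** *For every $V$-generic $G$, each $\omega_1$-sequence from $\Gamma$ in $V[G]$ belongs to $M[G]$.*

*Proof.* In $V$, fix $U$ of Wadge rank $\theta$. It is not reducible to its complement. So a set lies in $\Gamma$ exactly when both it and its complement reduce to $U$. By Wadge's lemma the reductions can be taken to be Lipschitz.

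Let $x\mapsto(f_x,f'_x)$ continuously parametrize the pairs of Lipschitz functions. Put
$$B_x=f_x^{-1}[U],\qquad A=\{x:B_x=\mathbb R\setminus (f'_x)^{-1}[U]\}.$$
Then $\Gamma=\{B_x:x\in A\}$.

If $h:\mathbb R\to A$ is continuous, then both $\{(z,y):y\in B_{h(z)}\}$ and its complement reduce to $U$. This set therefore lies in $\Gamma$. So the ranks of the $B_x$ are bounded below $\theta$ on every analytic subset of $A$. They are also bounded on every $\boldsymbol\Sigma^1_2$ subset of $A$, since such a set is a union of $\omega_1$ Borel sets and $\operatorname{cf}(\theta)>\omega_1$.

Given a sequence from $\Gamma$ in $V[G]$, use a wellorder of $\mathbb R$ to write it as $\langle B_{x_\xi}:\xi<\omega_1\rangle$ with $x_\xi\in A$. By (P1) and (P2), $\langle x_\xi:\xi<\omega_1\rangle=j_{p,G}(s)$ for some $A$-iterable $p\in G$. In $V$, the set
$$\bigcup\{\operatorname{ran}k(s):k\text{ is a countable iteration of }p\}$$
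is a $\boldsymbol\Sigma^1_2$ subset of $A$, and it contains every $x_\xi$.

Thus all the $B_{x_\xi}$ reduce to one member of $\Gamma$. A sequence of such reductions is coded by an $\omega_1$-sequence of reals, which lies in $L(\mathbb R)[G]\subseteq M[G]$. ∎

Members of $\mathbb Q$ and of $\theta$ are coded by members of $\Gamma$. Hence descending $\omega_1$-sequences from $\mathbb Q$ in $V[G]$ have lower bounds, and $H$ adds no $\omega_1$-sequences to $V[G]$.

So every $\omega_1$-sequence from $\theta$ in $V[K]$, and every chain, lies in $M[G]$. In particular, $W$ and $V[K]$ have the same subsets of $\omega_1$, and both $\omega_2$ and $\theta$ have cofinality greater than $\omega_1$ in $V[K]$.

**Proposition 6.** *For every rich sequence $\langle S_\alpha:\alpha<\theta\rangle$ in $V[K]$, there is a chain $\langle\sigma_\xi\rangle\in W$ of members of $\bigcup_\alpha S_\alpha$ such that $\{\xi:\sigma_\xi\in S_\alpha\}$ is stationary for each $\alpha\in\bigcup_\xi\sigma_\xi$.*

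*Proof.* Otherwise some $r$ forces that a rich sequence has no such chain in the $\mathbb P$-extension of $V$. Apply Lemma 4 to $r$, obtaining a generic $G'$ and conditions $r_\xi$. Their second coordinates, evaluated by $G'$, have a lower bound by Lemma 5. Force below it over $V[G']$.

The resulting $\mathbb P$-generic contains every $r_\xi$, and stationary subsets of $\omega_1$ in $V[G']$ are preserved. So the chain from Lemma 4 contradicts what $r$ forces. ∎

Choice and the cardinal arithmetic in Theorem A follow from (M2) and (P2). We now derive the other conclusions.

### Strong reflection

The ideal $\mathcal I$ belongs to $W$ by (M3). It is proper and fine, it contains no $\widehat T$ with $T$ stationary, and it is normal by Lemma 3(b).

Suppose $S\in W$ and $S\cap\widehat T\notin\mathcal I$ for all stationary $T$. List the sets $S\cap\widehat T$ as a rich sequence. Proposition 6 gives a chain in $W$ consisting of members of $S$. Its union $Y$ contains $\omega_1$, has size $\aleph_1$, and satisfies $\operatorname{cf}(\sup Y)=\omega_1$. The chain is a club in $[Y]^\omega$. So $W\models\mathsf{SRP}^*(\omega_3)$.

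### Threads

Let $\kappa\in\{\omega_2,\theta\}$, and let $\langle\mathcal C_\delta\rangle\in W$ be a coherent sequence on $\kappa$. Put $\mathcal C_\delta=\emptyset$ for non-limit $\delta$. The set $\bigcup_\delta\mathcal C_\delta$ is a tree under end-extension. For a node $c$, define
$$R_c=\{\sigma\in[\theta]^\omega:\text{no member of }\mathcal C_{\sup(\sigma\cap\kappa)}\text{ end-extends }c\}.$$
Let $\mathcal T=\{c:R_c\in\mathcal I\}$. Then $\mathcal T\in W$.

**Claim 1.** *The suprema of members of $\mathcal T$ are unbounded in $\kappa$.*

Fix $\beta<\kappa$. List the sets $R_c$ for $c\notin\mathcal T$, together with the sets $\widehat T$ for $T$ stationary, as a rich sequence. Intersect each term with the club of those $\sigma$ that contain $\beta$ and, for each $\alpha\in\sigma\cap\kappa$ and $c\in\mathcal C_\alpha\setminus\mathcal T$, contain an index of $R_c$.

Apply Proposition 6. Put $\delta_\xi=\sup(\sigma_\xi\cap\kappa)$ and $\gamma=\sup_\xi\delta_\xi<\kappa$. Choose $C\in\mathcal C_\gamma$. For all $\xi$ in some club $E\subseteq\omega_1$, the ordinal $\delta_\xi$ is a limit point of $C$, so $C\cap\delta_\xi\in\mathcal C_{\delta_\xi}$.

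Fix $\eta\in E$ and let $c=C\cap\delta_\eta$. Then $\sigma_\xi\notin R_c$ for all $\xi\in E$ above $\eta$. If $c\notin\mathcal T$, then $\sigma_{\eta+1}$ contains an index of $R_c$, so $\sigma_\xi\in R_c$ for stationarily many $\xi$. This is impossible. Hence $c\in\mathcal T$, and $\sup c\ge\beta$.

**Claim 2.** *In $W$, the tree $\mathcal T$ has no uncountable antichain.*

Let $c_i$, for $i<\omega_1$, be distinct members of $\mathcal T$. By normality there is $F\in V[K]$ such that $\sigma\notin R_{c_i}$ whenever $\sigma$ is closed under $F$ and $i\in\sigma$.

In $V[K]$ we have $\operatorname{cf}(\kappa)>\omega_1$. Taking an increasing union of $\omega$ sets of size $\aleph_1$, we find $Z\supseteq\omega_1$ closed under $F$ such that $\delta=\sup(Z\cap\kappa)$ has cofinality $\omega$.

For each $i<\omega_1$, close $\{i\}$ together with a countable cofinal subset of $Z\cap\kappa$ under $F$. The resulting $\sigma$ is not in $R_{c_i}$, so some member of $\mathcal C_\delta$ end-extends $c_i$. As $\mathcal C_\delta$ is countable, two of the $c_i$ have a common extension and are comparable.

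By the two claims, in $W$ the tree $\mathcal T$ has height $\kappa$ and countable levels. Kurepa's lemma [K, Proposition 7.9] says that a tree of regular height $\kappa\ge\omega_2$ with countable levels has a cofinal branch. The union of such a branch is a thread. Thus $\square(\kappa,\omega)$ fails in $W$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

A *partial $\square_{\omega_2}$-sequence* assigns, to certain $\delta<\omega_3$, a club $C_\delta\subseteq\delta$ of order type at most $\omega_2$. At each limit point $\alpha<\delta$ of $C_\delta$, the set $C_\alpha$ must be defined and equal to $C_\delta\cap\alpha$.

Let $D$ be the stationary set in the hypothesis. For $\theta\in D$, let $\Gamma$ consist of the sets of Wadge rank below $\theta$, and let $M=\mathrm{HOD}_\Gamma$. Since $\theta$ is in the Solovay sequence, no surjection $\mathbb R\to\theta$ is ordinal definable from a member of $\Gamma$. Consequently $\mathcal P(\mathbb R)\cap M=\Gamma$ and $\Theta^M=\theta$ (see [So]).

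**Regularity.** Every $f:\mathbb R\to\theta$ that is ordinal definable from some $B\in\Gamma$ is bounded. To see this, substitute for $B$ in the definition of $f$ each set of the same Wadge rank. Let $Z$ be the union of the ranges of all functions $\mathbb R\to\theta$ that result. Then $Z$ is the image of $\mathbb R$ under a map ordinal definable from $B$, so $\operatorname{otp}(Z)<\theta$. Also $Z\in\mathrm{HOD}$, where $\theta$ is regular. So $Z$ is bounded.

Thus $\theta$ is regular in $M$, and §§2–4 apply. (They use Uniformization only in $V$.)

Moreover, $\Theta$ is regular. A cofinal map $f:\mathbb R\to\Theta$ would be ordinal definable from some set of reals $B$. Truncating $f$ at a limit point $\theta\in D$ of its range, above the rank of $B$, would contradict the boundedness just proved. So (M2) also holds with $V$ in place of $M$.

**Choosing $\theta$.** Let $\mathbb P^+$ be the forcing $\mathbb P_{\max}*\mathrm{Add}(\omega_3,1)$ of $V$. Suppose $r^+$ forces that $\dot C$ is a partial $\square_{\omega_2}$-sequence defined at all points of cofinality at most $\omega_1$.

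Write $\alpha\lhd\delta$ if $C_\delta$ is defined and $\alpha<\delta$ is a limit point of it. Let $o(\alpha)=\operatorname{otp}(C_\alpha)\le\omega_2$, with $o(\alpha)=0$ if $C_\alpha$ is undefined. Then $r^+$ forces
$$\alpha<\alpha'\ \text{ and }\ \alpha,\alpha'\lhd\delta\quad\Longrightarrow\quad o(\alpha)<o(\alpha').\tag{$*$}$$

Every map $\mathbb R\to\Theta$ is bounded. So we can close off to find $\theta\in D$ such that $\dot C$ is ordinal definable from a member of $\Gamma$, the associated forcing $\mathbb P\subseteq\mathbb P^+$ contains $r^+$, and the following holds.

> (†) Let $u\in\mathbb P$ and $\alpha,\delta<\theta$, and let $\varphi$ be "$\alpha\lhd\delta$" or "$o(\alpha)=\delta$". If some $u'\le u$ forces $\varphi$ in $\mathbb P^+$, then some such $u'$ belongs to $\mathbb P$.

**A rich sequence.** Let $K\subseteq\mathbb P$ be $V$-generic with $r^+\in K$. Define $\lhd_K$ and $o_K$ on $\theta$ by collecting the statements $\varphi$ that members of $K$ force in $\mathbb P^+$. By (†), $o_K$ is total. Both objects belong to $W=M[K]$ by ordinal definability, and they satisfy $(*)$ because $K$ is a filter.

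Let $R_\alpha=\{\sigma\in[\theta]^\omega:\neg(\alpha\lhd_K\sup\sigma)\}$. By $(*)$, $o_K$ is injective on $\{\alpha:R_\alpha\in\mathcal I\}$. As $\theta=\omega_3^W$, this set is contained in some $\beta$ with $\omega_2\le\beta<\theta$.

Form a rich sequence by listing the sets $\widehat T$, for stationary $T\in V[G]$, at the indices below $\beta$, and putting $R_\alpha$ at each index $\alpha\ge\beta$. Intersect every term with $\{\sigma:\beta\in\sigma\}$. Let $r\le r^+$ in $\mathbb P$ force that this describes a rich sequence.

**The contradiction.** Apply Lemma 4 to $r$, obtaining a generic $G'$ and $r_\xi,\sigma_\xi,\alpha_\xi$. The union of the evaluated second coordinates of the $r_\xi$ has length at most $\theta$. It is therefore a condition in $(2^{<\Theta})^{V[G']}$. Force below it, obtaining a $\mathbb P^+$-generic that contains every $r_\xi$. No subsets of $\omega_1$ are added to $V[G']$.

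Put $\delta_\xi=\sup\sigma_\xi$ and $\gamma=\sup_\xi\delta_\xi$. Since $\operatorname{cf}(\gamma)=\omega_1$, the club $C_\gamma$ is defined. So $\delta_\xi\lhd\gamma$ for all $\xi$ in some club $E\subseteq\omega_1$.

Fix $\eta\in E$ and let $\alpha=\delta_\eta$. Then $\alpha\ge\beta$ and $\alpha\in\sigma_{\eta+1}$. By Lemma 4(2), some $\xi\in E$ above $\eta$ has $\alpha_\xi=\alpha$. Coherence gives $\alpha\lhd\delta_\xi$, so some extension of $r_\xi$ forces this in $\mathbb P^+$. By (†), we may take that extension in $\mathbb P$. It then forces in $\mathbb P$ that $\sigma_\xi\notin R_\alpha$, contradicting Lemma 4(1). ∎
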